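\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\exterior}{{\textstyle\bigwedge}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Fl}{{Fl}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\md}{mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Degeneracy problems of finite type}
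\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the parabolic subgroups $P$ of complex simple groups for which a Borel subgroup, or a Levi subgroup, of $P$ has finitely many orbits on $\lieg/\liep$. This settles a problem raised by Anderson in connection with degeneracy loci. For Borel subgroups, the answer is governed by eight forbidden patterns. The main tool, valid in every type, is that the center of a nonabelian nilradical never affects the number of parameters of the orbits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A degeneracy condition on a map of vector bundles $E\to F$ is a subvariety of the space of matrices which is stable under the structure group. When the bundles carry no further data, this group is $GL(E)\times GL(F)$, and the only conditions are bounds on the rank. When they carry complete flags, the group is a Borel subgroup, and the irreducible conditions are the matrix Schubert varieties. In both situations there are finitely many orbits, so a finite list of Chern class formulas accounts for every degeneracy locus.

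Matrices form the tangent space to a Grassmannian. Replacing it by the tangent space $\lieg/\liep$ of another homogeneous space $G/P$, one obtains symmetric maps, skew-symmetric maps, and the triality-symmetric maps of Anderson \cite{an}. The natural structure groups are $P$, a Borel subgroup $B\subseteq P$, and a Levi subgroup $L\subseteq P$. The cases where $P$ has finitely many orbits are known \cite{hr,jr}; the corresponding classification for $B$ and for $L$ is raised as an open problem in \cite[\S1]{an}. The purpose of this article is to solve it.

Let $G$ be a complex simple group with root system $\Phi$, and number the simple roots as in Bourbaki. A proper parabolic subgroup $P\supseteq B$ is specified by the nonempty set $J$ of simple roots which occur in its nilradical $\lieu$. A \emph{Levi subsystem} is the intersection of $\Phi$ with a linear subspace; it inherits a set of positive roots.

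\begin{definition}\label{def:pattern}
The pair $(\Phi,J)$ \define{contains} $(\Phi',J')$ if $\Phi'$ can be identified with a Levi subsystem of $\Phi$, compatibly with positive roots, so that the simple roots in $J'$ become roots of $\lieu$. The \define{forbidden patterns} are the eight pairs
\[
\begin{array}{llll}
(A_5,\{1,3,5\}), & (A_6,\{2,5\}), & (B_3,\{2\}), & (C_3,\{1,3\}),\\[2pt]
(D_4,\{2\}), & (D_4,\{1,3,4\}), & (G_2,\{2\}), & (C_6,\{3,4\}).
\end{array}
\]
\end{definition}

The first seven patterns are detected by a dimension count on $\lieu/[\lieu,\lieu]$. Among them, $(G_2,\{2\})$ is the space of triality-symmetric maps. The eighth is of a different nature: it has infinitely many $B$-orbits, but only finitely many once scalar multiplication is allowed. It is the only pair, in any type, with this property (Remark \ref{rmk:scalars}).

\begin{theorem}\label{thm:borel}
The following are equivalent:
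\begin{enumerate}
\item $B$ has finitely many orbits on $\lieg/\liep$;
\item $B$ has finitely many orbits on $\lieu$;
\item $(\Phi,J)$ contains no forbidden pattern;
\item $(\Phi,J)$ appears in the following table.
\end{enumerate}
\[
\begin{array}{l|l}
\Phi & J\\ \hline
A_n & \text{no three nodes of $J$ are pairwise nonadjacent, and}\\
 & |i-j|\le 2 \text{ for all } i,j\in J\smallsetminus\{1,n\}\\[2pt]
B_n\ (n\ge2) & J\subseteq\{1,n\}\\[2pt]
C_n\ (n\ge3) & J=\{k\}\text{ or }\{k,k+1\},\text{ and}\\
 & J\subseteq\{1,2,3\}\text{ or }J\subseteq\{n-2,n-1,n\}\\[2pt]
D_n\ (n\ge4) & J\subsetneq\{1,n-1,n\}\\[2pt]
E_6 & J\subseteq\{1,6\}\\
E_7 & J=\{7\}\\
F_4 & J=\{4\}\\
G_2 & J=\{1\}
\end{array}
\]
\end{theorem}

For Levi subgroups the list is much shorter.

\begin{theorem}\label{thm:levi}
The group $L$ has finitely many orbits on $\lieg/\liep$ if and only if $\lieu$ is abelian, or $(\Phi,J)$ is $(B_n,\{n\})$ or $(C_n,\{1\})$.
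\end{theorem}

The finiteness assertions in Theorem \ref{thm:borel} rest on a general result, which applies to every parabolic subgroup of $P$ and needs no finiteness hypothesis. Write $\md(H,X)$ for the \emph{modality} of an action, that is, the largest number of parameters in a family of orbits.

\begin{theorem}\label{thm:center}
Let $B\subseteq Q\subseteq P$ be parabolic subgroups, and suppose $\lieu$ is not abelian. Let $\mathfrak z$ be its center. Then
\[
\md(Q,\lieg/\liep)=\md(Q,\lieu)=\md(Q,\lieu/\mathfrak z).
\]
\end{theorem}

For a two-step nilradical, this reduces the problem to the linear action of $Q\cap L$ on $\lieu/[\lieu,\lieu]$. In particular, $B$ then has finitely many orbits exactly when this $L$-module is spherical. The cases in types $E_6$ and $F_4$ are obtained this way. For the longer nilradicals in classical types, Theorem \ref{thm:center} leads to a question about flags in the kernel of a nilpotent operator, which we answer directly. No computer calculations are used.

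The modality of $P$ on its own nilradical was studied by Popov and R\"ohrle \cite{pr}, and the finite cases were determined by Hille--R\"ohrle and J\"urgens--R\"ohrle \cite{hr,jr}. Our use of subsystems and dimension counts to exclude cases follows that work. The two extremes of Theorem \ref{thm:borel} were known: the case $P=B$ is due to Kashin \cite{kashin} (see also \cite{bh}), and $B$ has finitely many orbits on any abelian ideal \cite{ro,par}. Goodwin, Hille, and R\"ohrle \cite{ghr} treated two-step nilradicals in $GL_n$, finding the shapes of $Q$ for which finiteness holds for all block sizes. In type $A$ our question is a matrix problem, and the answer may be known to specialists; we claim no priority for that row of the table. The proof of Theorem \ref{thm:center} borrows the idea behind Kostant's cascade, namely splitting off a Heisenberg subalgebra by means of an $\mathfrak{sl}_2$-triple.

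The other problem posed in \cite{an} is to compute the equivariant classes of the orbit closures. We do not address it here; our results say exactly when the list of classes to be computed is finite.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. An action with finitely many orbits will be called \emph{finite}.

\subsection{Gradings}

Fix a maximal torus $T\subseteq B$, and let $\lambda$ be the sum of the fundamental coweights indexed by $J$. It defines a grading $\lieg=\lieg_{-d}\oplus\cdots\oplus\lieg_d$, with $\lieg_d\neq0$. Here $\lieg_0$ is the Lie algebra of $L$, the nilradical is $\lieu=\lieg_1\oplus\cdots\oplus\lieg_d$, and its center is $\lieg_d$. We call $d$ the \emph{depth}, and set $B_L=B\cap L$. The Killing form identifies the $P$-module $\lieg/\liep$ with $\lieu^*$.

\subsection{Modality}

Let a linear algebraic group $H$ act on a variety, and let $X$ be a stable constructible subset. If $X_s\subseteq X$ is the union of the orbits of dimension $s$, then
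\[
\md(H,X)=\max_s\,(\dim X_s-s).
\]
This is zero exactly when the action is finite. By Rosenlicht's theorem, $X$ is a finite disjoint union of stable pieces having geometric quotients, and $\md(H,X)$ is the dimension of the resulting orbit space. An equivariant morphism induces a map of orbit spaces with constructible graph. So if this map is surjective, the modality of the target is at most that of the source; if it has finite fibers, the opposite inequality holds.

The next two lemmas are standard. They go back to Pyasetskii \cite{py} and Richardson \cite{ri}, respectively.

\begin{lemma}\label{lemma:dual}
For $H$-modules $V$ and $V'$, we have
\[
\md(H,V\oplus V')=\md(H,V^*\oplus V').
\]
\end{lemma}

\begin{proof}
For any module $M$, projection to $M$ shows that $\{(x,m)\in\lieh\times M \mid xm=0\}$ has dimension $\dim H+\md(H,M)$. Now project to $\lieh$ instead, and note that each $x$ has kernels of equal dimension on $V$ and $V^*$.
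\end{proof}

This proves that (1) and (2) of Theorem \ref{thm:borel} are equivalent, and gives the first equality of Theorem \ref{thm:center}.

\begin{lemma}\label{lemma:fixed}
If $S\subseteq H$ is a torus and $V$ is an $H$-module, then
\[
\md(Z_H(S),V^S)\le\md(H,V).
\]
\end{lemma}

\begin{proof}
For $v\in V^S$, the map $\lieh\to V$, $x\mapsto xv$, is $S$-equivariant. Hence $\lieh v\cap V^S=\lieh^Sv$, and the $Z_H(S)$-orbit of $v$ is open in $Hv\cap V^S$. Each $H$-orbit therefore meets $V^S$ in finitely many $Z_H(S)$-orbits.
\end{proof}

\subsection{Spherical varieties}

An irreducible variety with an action of a connected reductive group is \emph{spherical} if a Borel subgroup has a dense orbit. By a theorem of Brion and Vinberg \cite{brion,vinberg}, the Borel subgroup then has finitely many orbits.

For a vector space $K$, let $\Fl_k(K)$ be the variety of flags $K_1\subset\cdots\subset K_r\subseteq K$ with $\dim K_i=i$ and $r=\min(k,\dim K)$. Write $\Fl(K)$ for the complete flags. Suppose $F$ has dimension $k$, and $B_F\subseteq GL(F)$ is the stabilizer of a complete flag $F_\bullet$. The $B_F$-orbit of a map $f:F\to K$ is determined by the chain $f(F_\bullet)$. Thus, for any group $H$ acting linearly on $K$,
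\begin{equation}\label{eqn:flags}
B_F\times H \text{ is finite on }\Hom(F,K)\iff H\text{ is finite on }\Fl_k(K).
\end{equation}
The same holds for a sum of two such modules and the product of the two flag varieties.

We will use the following known spherical actions. The first is in \cite{rrs}. The others come from the classification of spherical modules \cite{kac,br,leahy}, together with \eqref{eqn:flags}.
\begin{enumerate}
\item[(S1)] A Levi subgroup acting on an abelian nilradical.
\item[(S2)] $GL(E)$ acting on $\P(E)\times\Fl(E)$, or on $E\oplus\exterior^2E$.
\item[(S3)] $Sp(W)$ acting on $\Fl_k(W)$, where $\dim W=2m$, provided $k\le3$ or $m\le2$. (These flags need not be isotropic.)
\item[(S4)] $\mathit{Spin}_7\times\C^*$ acting on the spin module, and $\mathit{Spin}_8\times(\C^*)^2$ acting on the sum of two inequivalent irreducible $8$-dimensional modules.
\end{enumerate}

\section{Removing the center}\label{sec:center}

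\begin{proof}[Proof of Theorem \ref{thm:center}]
By hypothesis $d\ge2$. Identify $\lieg/\liep$ with $\bigoplus_{i<0}\lieg_i$, and let
\[
N=\bigoplus_{-d<i<0}\lieg_i
\]
be the $P$-submodule dual to $\lieu/\lieg_d$. By Lemma \ref{lemma:dual}, we must show that $\md(Q,\lieg/\liep)=\md(Q,N)$. Only the inequality $\le$ requires proof.

Let $y\in\lieg_{-d}$ be nonzero. The graded Jacobson--Morozov theorem gives an $\mathfrak{sl}_2$-triple $(y,h,y')$ with $h\in\lieg_0$, $y'\in\lieg_d$, and $[h,y]=2y$. Write $\lieg_i(k)$ for the $k$-eigenspace of $h$ in $\lieg_i$. For $i<0$ we have $[y,\lieg_i]=0$, so a nonzero vector of $\lieg_i(k)$ is a highest weight vector. Thus $k\ge0$, and applying $y'$ to it $k$ times shows that $i+kd\le d$. It follows that the weights on $\lieg_{-d}$ are at most $2$, and that
\begin{equation}\label{eqn:weights}
\lieg_i=\lieg_i(0)\oplus\lieg_i(1),\qquad \lieg_i(1)\subseteq[\lieg_{i+d},y]\qquad(-d<i<0).
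\end{equation}
These statements remain true if $y$ is replaced by any element of $L_h\cdot y$, where $L_h$ is the centralizer of $h$ in $L$.

Suppose $\xi\in\lieg/\liep$ has its component of degree $-d$ equal to some $y''\in L_h\cdot y$. For $-d<i<0$ and $m\in\lieg_{i+d}$, the element $\exp(m)\in B$ adds $[m,y'']$ to the component of degree $i$, and does not alter those of lower degree. Using \eqref{eqn:weights} for $i=-d+1,\ldots,-1$ in turn, we can move $\xi$ into
\[
M_h=\lieg_{-d}(2)\oplus N^h,\qquad\text{where } N^h=\bigoplus_{-d<i<0}\lieg_i(0).
\]

We claim that finitely many $h$, all lying in $\liet$, suffice for this purpose. The group $L$ has finitely many orbits on $\lieg_{-d}$, by (S1) applied to $\lieg_{-d}\oplus\lieg_0\oplus\lieg_d$. In each nonzero orbit, choose $y$ so that $h\in\liet$. Let $R\subseteq L$ be the parabolic subgroup on whose Lie algebra $h$ has nonnegative weights. Its unipotent radical fixes $y$, since no weight on $\lieg_{-d}$ exceeds $2$. The Bruhat decomposition $L=\bigcup_w B_L\dot wR$ therefore gives
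\[
L\cdot y=\bigcup_w B_L\cdot(L_{wh}\cdot\dot wy),
\]
which proves the claim. Consequently $\lieg/\liep$ is the union of $N$ and finitely many sets $Q\cdot M_h$, with $h\in\liet$.

Fix such an $h$. It is the derivative of a cocharacter of $T$; let $Q_h$ be its centralizer in $Q$. Both summands of $M_h$ are $Q_h$-submodules of $\lieg/\liep$, because the first is the $2$-eigenspace of $h$ in $\lieg/\liep$ and the second is the $0$-eigenspace in $N$. Consider the subalgebra
\[
\lies=\lieg_{-d}(2)\oplus\lies_0\oplus\lieg_d(-2),\qquad \lies_0=[\lieg_{-d}(2),\lieg_d(-2)].
\]
It is generated by pairs of opposite root spaces, so it is semisimple. In it, $\lieg_{-d}(2)$ is an abelian nilradical with Levi subalgebra $\lies_0$, and $\lieb\cap\lies_0$ is a Borel subalgebra of $\lies_0$. By (S1), the corresponding connected subgroup $B_0\subseteq Q_h$ is finite on $\lieg_{-d}(2)$.

On the other hand, $B_0$ acts trivially on $N^h$. Indeed, for $-d<i<0$ the space $\lieg_i(0)$ commutes with $\lieg_{-d}(2)$ for reasons of degree. Its bracket with $\lieg_d(-2)$ lies in $\lieg_{i+d}(-2)$, which is dual to $\lieg_{-i-d}(2)$ and so vanishes by \eqref{eqn:weights}. Hence $\lieg_i(0)$ commutes with all of $\lies$.

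It follows that only finitely many $Q_h$-orbits in $M_h$ lie over each orbit in $N^h$. Using Lemma \ref{lemma:fixed} for the last step, we conclude that
\[
\md(Q,Q\cdot M_h)\le\md(Q_h,M_h)\le\md(Q_h,N^h)\le\md(Q,N).\qedhere
\]
\end{proof}

\section{Flags in kernels}\label{sec:flags}

In classical types, Theorem \ref{thm:center} allows one to strip off the outer blocks of the nilradical.

First let $\Phi=A_n$, with $|J|\ge2$; we may work with $GL(V)$. Write $V=F\oplus V'\oplus F'$, where $F$ and $F'$ are the first and last blocks of $P$, of dimensions $a$ and $z$. Let $B'$ and $\lieu'$ be the induced Borel subgroup and nilradical for $GL(V')$.

\begin{lemma}\label{lemma:peelA}
In this situation, $B$ is finite on $\lieu$ if and only if $B'$ is finite on the set of triples
\[
(y,K_\bullet,K'_\bullet),\qquad y\in\lieu',\quad K_\bullet\in\Fl_a(\ker y),\quad K'_\bullet\in\Fl_z(\coker y).
\]
\end{lemma}

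\begin{proof}
The center of $\lieu$ is $\Hom(F',F)$, so by Theorem \ref{thm:center} we may replace $\lieu$ with
\[
\lieu'\oplus\Hom(V',F)\oplus\Hom(F',V').
\]
The group $B$ is the semidirect product of $B_F\times B'\times B_{F'}$ and a unipotent group. The latter acts by $(y,f,g)\mapsto(y,\,f+my,\,g-ym')$, for arbitrary $m\in\Hom(V',F)$ and $m'\in\Hom(F',V')$. Thus the $B$-orbits over the orbit of $y$ correspond to the orbits of $B_F\times Z_{B'}(y)\times B_{F'}$ on
\[
\Hom(\ker y,F)\oplus\Hom(F',\coker y).
\]
Dualize the first summand using Lemma \ref{lemma:dual}, and apply \eqref{eqn:flags}.
\end{proof}

Next let $(\Phi,J)$ be $(C_n,\{k,k+1\})$, or else $(B_n,\{1,n\})$, in which case we set $k=1$. Write the standard representation as $F\oplus V'\oplus F^*$, where $F$ is the isotropic $k$-plane fixed by $B$. Let $B'$ and $\lieu'$ be the induced Borel subgroup and nilradical for $Sp(V')$ or $SO(V')$.

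\begin{lemma}\label{lemma:peelBC}
In this situation, $B$ is finite on $\lieu$ if and only if $B'$ is finite on the set of pairs
\[
(y,K_\bullet),\qquad y\in\lieu',\quad K_\bullet\in\Fl_k(\ker y).
\]
\end{lemma}

\begin{proof}
In type $B$ we have $\lieu=\lieu'\oplus(F\otimes V')$. In type $C$ this is the quotient of $\lieu$ by its center $\Sym^2F$, and Theorem \ref{thm:center} applies. As in the previous proof, the $B$-orbits over the orbit of $y$ correspond to the orbits of $B_F\times Z_{B'}(y)$ on $F\otimes\coker y$. The bilinear form identifies the dual of this module with $\Hom(F,\ker y)$.
\end{proof}

We record some coordinates for the symplectic case. Put $m=n-k-1$, and write $V'=\spn{e}\oplus W\oplus\spn{e'}$, where $B'$ fixes the line $\spn e$ and $\dim W=2m$. Identify $\mathfrak{sp}(V')$ with $\Sym^2V'$, letting $vw$ act by $x\mapsto\omega(v,x)w+\omega(w,x)v$. Then
\[
\lieu'=e\cdot(\spn e\oplus W),\qquad B'=(\C^*\times B_W)\ltimes\exp(\lieu'),
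\]
where $\C^*$ scales $e$ and $B_W\subseteq Sp(W)$ is a Borel subgroup. For $w\in W$, we have
\begin{equation}\label{eqn:shear}
\exp(ew)\,x=x+\omega(w,x)\,e\qquad\text{for }x\in\spn e\oplus W.
\end{equation}
Hence each $y\in\lieu'$ is $B'$-conjugate to $0$, to $e^2$, or to $ev$ with $0\ne v\in W$. The respective kernels are $V'$, $\spn e\oplus W$, and $\spn e\oplus v^\perp$, where $v^\perp$ is taken in $W$.

\section{Patterns}\label{sec:patterns}

Here we prove the implications $(2)\Rightarrow(3)\Rightarrow(4)$ of Theorem \ref{thm:borel}.

\begin{proposition}\label{prop:infinite}
If $(\Phi,J)$ contains a forbidden pattern, then $B$ has infinitely many orbits on $\lieu$.
\end{proposition}

\begin{proof}
Suppose $(\Phi,J)$ contains $(\Phi',J')$. The Levi subsystem $\Phi'$ is the root system of the centralizer of a subtorus $S\subseteq T$. The space $\lieu^S$ is stable under the Borel subgroup $Z_B(S)$ and contains the simple root spaces indexed by $J'$, so it contains the nilradical of $(\Phi',J')$. By Lemma \ref{lemma:fixed}, it suffices to treat the eight patterns themselves.

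For the first seven, consider the quotient $\lieg_1$ of $\lieu$, on which $B$ acts through $B_L$. In each case $\dim\lieg_1>\dim B_L$:
\[
\begin{array}{c|ccccccc}
\Phi & A_5&A_6&B_3&C_3&D_4&D_4&G_2\\
J&\{1,3,5\}&\{2,5\}&\{2\}&\{1,3\}&\{2\}&\{1,3,4\}&\{2\}\\ \hline
\dim\lieg_1&8&12&6&5&8&6&4\\
\dim B_L&7&11&5&4&7&5&3
\end{array}
\]

For $(C_6,\{3,4\})$, apply Lemma \ref{lemma:peelBC} with $k=3$ and $m=2$. Take $y=ev$, with $v$ in the dense $B_W$-orbit in $W$. Then $y$ has a dense $B'$-orbit in $\lieu'$, so its centralizer in $B'$ has dimension $12-5=7$. This centralizer contains the two-dimensional group $\exp\spn{e^2,ev}$, which acts trivially on $\ker y$. It therefore acts on $\Fl_3(\ker y)$ through a group of dimension at most $5$. But $\ker y$ is four-dimensional, so this flag variety has dimension $6$.
\end{proof}

\begin{proposition}\label{prop:table}
A pair $(\Phi,J)$ which is not in the table contains a forbidden pattern. Unless the pair is $(C_6,\{3,4\})$ itself, it contains one of the first seven.
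\end{proposition}

\begin{proof}
We are free to replace $J$ by a subset. Having done so, we exhibit a Levi subsystem on which $\lambda$ defines a parabolic of forbidden type. Coweights are written in the standard coordinates $\varepsilon_i$.

\emph{Type $A$.} Three pairwise nonadjacent nodes give four blocks of sizes at least $1,2,2,1$. Two nodes $1<i<j<n$ with $j-i\ge3$ give three blocks of sizes at least $2,3,2$. Selecting this many coordinates from each block produces the patterns in $A_5$ and $A_6$.

\emph{Type $B$.} For $J=\{j\}$ with $1<j<n$, three of the coordinates of $\lambda$ are $(1,1,0)$. These give $(B_3,\{2\})$.

\emph{Type $C$.} For $J=\{i,j\}$ with $j-i\ge2$, three of the coordinates are $(p,q,q)$ with $p>q>0$, giving $(C_3,\{1,3\})$. For $J=\{j\}$ with $4\le j\le n-3$, the differences of
\[
\varepsilon_1,\ \varepsilon_2,\ \varepsilon_{n-2},\ \varepsilon_{n-1},\ \varepsilon_n,\ -\varepsilon_3,\ -\varepsilon_4
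\]
form a subsystem $A_6$. On these seven vectors $\lambda$ takes the values $1,1,0,0,0,-1,-1$, so we obtain $(A_6,\{2,5\})$. There remains $J=\{k,k+1\}$ with $3\le k\le n-3$. One of its nodes lies between $4$ and $n-3$, unless $k=3$ and $n=6$.

\emph{Type $D$.} For $J=\{j\}$ with $1<j<n-1$, four of the coordinates are $(1,1,0,0)$. For $J=\{1,n-1,n\}$, four of them are $(2,1,1,0)$. These give the two patterns in $D_4$.

\emph{Type $E$.} Let $j$ be a node which does not occur in the table. There is a subdiagram of type $D$ or $E$ whose highest root $\theta$ is its fundamental weight at $j$. Indeed, if $j$ is not an end node, take a subdiagram $D_r$ having $j$ as its second node. For the end nodes $j=2$, $1$, and $8$, take $E_6$, $E_7$, and $E_8$, respectively. On this subsystem the grading for $J=\{j\}$ is given by $\theta^\vee$. All roots are conjugate, so $\theta$ lies in a Levi subsystem of type $D_4$, on which $\theta^\vee$ defines $(D_4,\{2\})$.

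\emph{Type $F_4$.} The first three fundamental coweights are proportional to $(1,1,0,0)$, $(2,1,1,0)$, and $(3,1,1,1)$. Reflection in the root $\frac12(1,1,1,1)$ takes the last to $(0,-2,-2,-2)$. Up to the Weyl group, each therefore has three coordinates $(c,c,0)$ with $c\ne0$, giving $(B_3,\{2\})$.

\emph{Type $G_2$.} Any $J$ outside the table contains the node $2$.
\end{proof}

\section{Borel orbits}\label{sec:orbits}

To finish the proof of Theorem \ref{thm:borel}, we show that $B$ is finite on $\lieu$ for each pair in the table.

In type $A$, we describe $P$ by its sequence of block sizes. We claim that, up to reversal, the pairs in the table with $|J|\ge2$ are
\begin{equation}\label{eqn:blocks}
\begin{array}{ll}
(a,b,z), & \text{with } a=1,\text{ or }z=1,\text{ or }b\le2;\\
(a,b,1,z), & \text{with } a=1,\text{ or }b=1,\text{ or }(b,z)=(2,1);\\
(a,1,1,1,1) & \text{and}\quad(1,1,2,1,1).
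\end{array}
\end{equation}
This is immediate for $|J|=2$. If $|J|=3$, two of the nodes are adjacent, and the bound on distances gives the second line. If $|J|=4$, the first two nodes are adjacent, as are the last two, and the bound on distances gives the third line. Any five nodes include three which are pairwise nonadjacent.

\subsection{Depth at most two, and $G_2$}

In depth one, apply (S1). In depth two, Theorem \ref{thm:center} reduces us to checking that $\lieg_1$ is a spherical $L$-module. Note that the center of $L$ scales the irreducible summands of $\lieg_1$ independently. Up to diagram automorphisms, the cases are as follows.
\begin{itemize}
\item For blocks $(a,b,z)$ as in \eqref{eqn:blocks}, we need $\Fl_a(\C^b)\times\Fl_z(\C^b)$ to be spherical. One factor is a projective space, so (S2) applies.
\item For $(B_n,\{n\})$, $(D_n,\{n-1,n\})$, and $(D_n,\{1,n\})$, the module $\lieg_1$ is $E$, $E\oplus E$, and $E^*\oplus\exterior^2E$, respectively. Apply (S2) and Lemma \ref{lemma:dual}.
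\item For $(C_n,\{k\})$ with $k<n$, it is $\C^k\otimes\C^{2(n-k)}$. Apply (S3) and \eqref{eqn:flags}.
\item For $(F_4,\{4\})$ and $(E_6,\{1,6\})$, we obtain the two modules of (S4).
\end{itemize}

For $(G_2,\{1\})$ the depth is three, and Theorem \ref{thm:center} reduces us to $\lieg_1\oplus\lieg_2=\C^2\oplus\C$. If $x\in\lieg_1$ is nonzero, then $[\lieg_1,x]=\lieg_2$. So every orbit meets $\lieg_1$ or $\lieg_2$, and $B_L$ is finite on each of these.

\subsection{Type $A$, four blocks}

Apply Lemma \ref{lemma:peelA} to the blocks $(a,b,1,z)$ of \eqref{eqn:blocks}. Here $V'=E\oplus\spn e$ with $\dim E=b$, and $y$ is determined by $v=ye\in E$. If $y=0$, one factor of $\Fl_a(V')\times\Fl_z(V')$ is a projective space, and (S2) applies.

If $y\ne0$, then $\ker y=E$ and $\coker y=(E/\spn v)\oplus\spn e$. It is enough to treat complete flags $K'_\bullet$. The translations $e\mapsto e+w$, for $w\in E$, lie in $B'$, commute with $y$, and act trivially on $\ker y$. Using them, we may arrange that each member of $K'_\bullet$ either lies in $E/\spn v$ or contains $e$. Such a flag is determined by the index at which $e$ appears, together with a complete flag in $E$ beginning with $\spn v$. Rescaling $e$ rescales $v$ and preserves both flags. So it suffices that $\Fl_a(E)\times\Fl(E)$ be spherical. This holds by (S2), since $a=1$ or $b\le2$.

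\subsection{Type $A$, five blocks}

Again we use Lemma \ref{lemma:peelA}, now with $z=1$. Either $V'$ has blocks $(1,1,1)$, or it has blocks $(1,2,1)$ and $a=1$. In both cases $B'$ is finite on $\lieu'$: there are five orbits in the first, and the second has depth two. Fix $y\in\lieu'$, and write $Z=Z_{B'}(y)$, $K=\ker y$, and $K'=\coker y$. We must show that $Z$ is finite on $\Fl_a(K)\times\P(K')$. For $y=0$ this is (S2).

Suppose $y$ has rank one. We may take it to be a matrix unit $E_{ij}$, and then $i=1$ or $j=\dim V'$. The diagonal matrices in $Z$ induce the full diagonal torus on each of $K$ and $K'$. If $i=1$, the root subgroups for $E_{pq}$, with $p<q$ and $p,q\ne j$, lie in $Z$. They move any flag in $K$ to a coordinate flag, and the torus is then finite on $\P(K')$. If $j=\dim V'$, the root subgroups with $p,q\ne i$ lie in $Z$ and move any line in $K'$ to a coordinate line. The torus is then finite on $\Fl_a(K)$, which equals $\P(K)$ because $a=1$ or $\dim K=2$.

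Suppose $y$ has rank two. If $\dim V'=3$, then $K$ and $K'$ are lines and there is nothing to prove. Otherwise write $V'=\spn{e_1}\oplus E\oplus\spn{e_4}$. After conjugating, $y$ sends $e_4$ to a nonzero $v\in E$, and sends $x\in E$ to $\alpha(x)e_1$ for a nonzero $\alpha\in E^*$. Thus
\[
K=\spn{e_1}\oplus\ker\alpha,\qquad K'=(E/\spn v)\oplus\spn{e_4}.
\]
If $\alpha(v)\ne0$, consider the subgroups $1+\Hom(E/\spn v,\spn{e_1})$ and $1+\Hom(\spn{e_4},\ker\alpha)$ of $Z$. The first acts nontrivially on $K$ and trivially on $K'$, and the second does the opposite. Together they have four orbits on $\P(K)\times\P(K')$.

If $\alpha(v)=0$, we may take $y=E_{1i}+E_{j4}$ with $\{i,j\}=\{2,3\}$, and $y$ identifies $K'$ with $K$. The diagonal matrices in $Z$, together with the elements $1+t(E_{1j}+E_{i4})\in Z$, act on $\P^1\times\P^1$ as a Borel subgroup of $GL_2$ acting diagonally. This action is finite by (S2).

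\subsection{Type $B$}

Let $J=\{1,n\}$. Write $V'=E\oplus\spn{e_0}\oplus E^*$, with dual bases $e_i$ and $e_{-i}$ of $E$ and $E^*$, for $1\le i\le n-1$. Then
\[
\lieu'=(E\wedge e_0)\oplus\exterior^2E\subseteq\exterior^2V'=\mathfrak{so}(V').
\]
By Lemma \ref{lemma:peelBC}, we must show that $B'$ is finite on pairs $(y,\ell)$, where $\ell\subseteq\ker y$ is a line. Every line in $V'$ is $B'$-conjugate to one spanned by $e_i$, $e_0$, $e_{-i}$, or $e_i+e_{-i}$. To see this, use the last nonzero coordinate to clear the earlier ones; the only one which cannot be cleared is that of $e_i$, when the last is that of $e_{-i}$.

Suppose $\ell$ is spanned by $e_{-i}$ or $e_i+e_{-i}$. Since $yE=0$, the condition $y\ell=0$ says that $y$ lies in $\lieu'\cap\mathfrak{so}(V'')$, where $V''=\spn{e_i,e_{-i}}^\perp$. This is the nilradical for a maximal isotropic subspace of $V''$. The Borel subgroup $B'\cap SO(V'')$ fixes $\ell$, and it is finite on this nilradical by the case of depth at most two.

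If $\ell=\spn{e_0}$, the condition is $y\in\exterior^2E$, and (S1) applies.

Finally, consider all the pairs with $\ell\subseteq E$. Here $y=v\wedge e_0+\eta$ is arbitrary, with $v\in E$ and $\eta\in\exterior^2E$. The pairs with $v=0$ form $\exterior^2E\times\P(E)$, which is spherical by (S2). For $v\ne0$, the group $\exp(E\wedge e_0)$ fixes $v$ and $\ell$, and translates $\eta$ by arbitrary elements of $v\wedge E$. We are left with the irreducible $GL(E)$-variety of triples
\[
(v,\bar\eta,\ell),\qquad 0\ne v\in E,\quad\bar\eta\in\exterior^2(E/\spn v),\quad\ell\in\P(E).
\]
We check that it is spherical. A general $v$ can be moved by the Borel subgroup to $e_{n-1}$, whose stabilizer is the Borel subgroup of $GL(E_0)$, for $E_0=\spn{e_1,\ldots,e_{n-2}}$. A general $\ell$ is spanned by $e_{n-1}+w$, for a unique $w\in E_0$. By (S2), this stabilizer has a dense orbit on the pairs $(w,\bar\eta)\in E_0\oplus\exterior^2E_0$.

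\subsection{Type $C$}\label{subsec:C}

Let $J=\{k,k+1\}$. In the notation of \S\ref{sec:flags}, the condition in the table is that $k\le2$ or $m\le1$. We apply Lemma \ref{lemma:peelBC}. The case $y=0$ follows from (S3) for $V'$.

In the other cases the flag $K_\bullet$ lies in $\spn e\oplus W$. It is determined by three things: its image $\bar K_\bullet$ in $W$, the largest index $j\ge0$ with $e\notin K_j$, and the linear map $\phi:\bar K_j\to\spn e$ whose graph is $K_j$.

If $y=e^2$, all the transformations \eqref{eqn:shear} centralize $y$, so we may assume $\phi=0$. The group $B_W$ also centralizes $y$, and it is finite on the flags $\bar K_\bullet$ by (S3).

Let $y=ev$. If $m=1$, we may take $v$ to be one of the two basis vectors of $W$. Then $\ker y=\spn{e,v}$, and the centralizer of $y$ contains a torus acting on this plane with weights $1$ and $-1$. It is finite on flags.

It remains to treat $y=ev$ when $m\ge2$ and $k\le2$. The transformations \eqref{eqn:shear} with $w\in v^\perp$ centralize $y$. They change $\phi$ by the restriction of an arbitrary linear map $W\to\spn e$ vanishing on $v$. So there are two possibilities.

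In the first, we can make $\phi=0$. Then the factor $\C^*\subseteq B'$ preserves $K_\bullet$ and rescales $v$. Extending $\bar K_\bullet$ if necessary, it suffices to show that
\[
X_1=\{(\spn v,\,W_1\subset W_2)\in\P(W)\times\Fl_2(W)\mid W_2\subseteq v^\perp\}
\]
is spherical for $Sp(W)$. This variety is irreducible. Adjoining $W_3=W_2+\spn v$ defines an equivariant birational map to $\Fl_3(W)$, since $\spn v$ is recovered as the radical of $\omega$ on a general $W_3$. Now apply (S3).

In the second, $v\in\bar K_j$ and $\phi(v)=ce$ with $c\ne0$. The scalar $c$ determines $\phi$ up to the changes just described. An element $t\in\C^*$ replaces $(v,c)$ with $(tv,t^2c)$, so we may assume $c=1$. It then suffices to show that
\[
X_2=\{(v,\,W_1\subset W_2)\in W\times\Fl_2(W)\mid 0\ne v\in W_2\subseteq v^\perp\}
\]
is spherical. Here $W_2$ is isotropic, and $X_2$ is a bundle over the Grassmannian of isotropic planes, with fiber $(W_2\smallsetminus0)\times\P(W_2)$. Take $W_2$ in the open $B_W$-orbit. Its stabilizer in $B_W$ induces a Borel subgroup of $GL(W_2)$. The stabilizer of a general vector in the latter is a one-dimensional torus acting nontrivially on $\P(W_2)$, so there is a dense orbit.

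This completes the proof of Theorem \ref{thm:borel}. \qed

\begin{remark}\label{rmk:scalars}
Twisting a morphism by a line bundle corresponds to replacing $B$ with $B\times\C^*$, where the second factor acts by scalars. For this group, the finite cases are those of the table together with the single pair $(C_6,\{3,4\})$.

Indeed, $T$ already induces the scalars on $\lieg_1$, so the first seven patterns remain obstructions. By Proposition \ref{prop:table}, only $(C_6,\{3,4\})$ is in question. For this pair, the proof of Theorem \ref{thm:center} is unchanged by the extra factor, and Lemma \ref{lemma:peelBC} holds with $y$ taken up to scale. The cases $y=0$ and $y=e^2$ follow from (S3) as in \S\ref{subsec:C}, since $k=3$. For $y=ev$, we can normalize $\phi$ as before and still rescale $v$. What remains is the line $\spn v$ together with a flag in $v^\perp$. These data are determined by a complete flag in $W=\C^4$ whose third member is $v^\perp$, so (S3) applies once more.
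\end{remark}

\section{Levi orbits}\label{sec:levi}

\begin{proof}[Proof of Theorem \ref{thm:levi}]
By Lemma \ref{lemma:dual}, we may work with $\lieu$. If $\lieu$ is abelian, the action is finite by (S1). For $(B_n,\{n\})$ we have $\lieu=E\oplus\exterior^2E$, and (S2) applies. For $(C_n,\{1\})$, the group $\C^*\times Sp(W)$ acts on $W\oplus\C$, with $\C^*$ acting by weights $1$ and $2$. There are four orbits, because $Sp(W)$ is transitive on nonzero vectors.

Conversely, suppose $L$ is finite on $\lieu$. Type $G_2$ is impossible, since there $\dim\lieu\ge5$ and $\dim L\le4$. In any other type, two roots of equal length at an angle of $2\pi/3$ span a Levi subsystem $A_2$. If both were roots of $\lieu$, Lemma \ref{lemma:fixed} would give a finite action of a two-dimensional torus on a three-dimensional space. So $\lieu$ has no such pair of roots.

Now let $\Psi\subseteq\Phi$ be the set of roots of one length, and suppose it is an irreducible root system; it then has full rank. By the previous paragraph, the parabolic which $\lambda$ defines in $\Psi$ has abelian nilradical. Equivalently, $\lambda$ is proportional to a Weyl conjugate of a minuscule coweight of $\Psi$.

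In simply-laced types, take $\Psi=\Phi$ to see that $\lieu$ is abelian. In types $B_n$ and $C_n$ with $n\ge3$, take $\Psi=\{\pm\varepsilon_i\pm\varepsilon_j\}$. Then $\lambda$ is proportional to $(1,0,\ldots,0)$ or $(1,\ldots,1)$, so $J$ is $\{1\}$ or $\{n\}$. Each of these four cases appears in the statement. In type $B_2$, only $J=\{1,2\}$ must be excluded, and there $\dim\lieu=4>2=\dim L$. Finally, in type $F_4$, the long roots and the short roots each form a system $D_4$. The first forces $\lambda$ to be proportional to a short root, and the second forces it to be proportional to a long root, which is impossible.
\end{proof}

\end{document}
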